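\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheoremstyle{Normal}{}{}{}{}{\bfseries}{:}{.5em}{}
\theoremstyle{Normal}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{example}[theorem]{Example}
\newtheorem{openProblem}[theorem]{Open Problem}

\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Critical Mass for Coagulation with Balanced Fragmentation Beyond the Multiplicative Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

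\begin{document}
\maketitle

\begin{abstract}
The coagulation-fragmentation equation describes clusters that merge and break apart. When the two mechanisms scale alike, the total mass is conjectured to decide whether an infinite cluster forms in finite time. A sharp threshold has been established for the multiplicative kernel, where an explicit moment identity predicts its value. We prove that there is a sharp threshold for the kernels $x^\alpha y+xy^\alpha$, $0<\alpha<1$, with fragmentation rate $x^\alpha$ and a range of power-law fragment distributions that includes uniform binary splitting. Specifically, there is a number $m_c$ such that an initial condition of mass $m$ has a global mass-conserving solution if and only if $m\le m_c$. This number is the only mass of a stationary solution with finite second moment, and it is the same for the discrete equation. Below it, solutions with finite second moment converge to a self-similar profile that depends only on the mass. The proofs rest on a comparison principle for a nonlocal equation satisfied by the Bernstein transform.
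\end{abstract}

\section{Introduction}

Coagulation-fragmentation equations are the standard mean-field model for clusters that merge and break apart, with applications to polymers, aerosols and animal groups \cite{BLL,DLP}. The density $c(t,x)$ of clusters of size $x>0$ evolves according to
\begin{equation}\label{eq:CF}
\begin{aligned}
\partial_tc(x)&=\frac12\int_0^xK(y,x-y)c(y)c(x-y)\,dy-c(x)\int_0^\infty K(x,y)c(y)\,dy\\
&\qquad-a(x)c(x)+\int_x^\infty \frac{a(y)}{y}B\Big(\frac xy\Big)c(y)\,dy.
\end{aligned}
\end{equation}
Here $K$ is the rate of merging, $a$ is the rate of breaking, and $B$ describes the relative sizes of the fragments. Each event conserves mass. Nevertheless, part of the total mass $m=\int xc\,dx$ may escape to infinite size in finite time. This is called \emph{gelation}, and it is the mean-field form of explosion.

The usual test case is $K=x^\alpha y^\beta+x^\beta y^\alpha$ and $a=x^\gamma$, with $\alpha\le\beta\le1$ and $\lambda=\alpha+\beta>1$. Broadly, mass-conserving solutions exist when $\gamma>\lambda-1$, and large masses gel when $\gamma<\lambda-1$ \cite{EMP,ELMP}. In the \emph{balanced} case $\gamma=\lambda-1$, the equation has a scaling symmetry that preserves mass. The conjecture is that there the mass itself decides the outcome, with conservation below a threshold and gelation above it. It goes back to \cite{VZ,EMP,ELMP}; see also \cite[Section 1.3]{TV} and \cite[Remark 1.3]{L1}.

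Most work on the conjecture concerns the multiplicative kernel, $\alpha=\beta=1$. There the number of clusters obeys a closed equation, from which Vigil and Ziff \cite{VZ} predicted the threshold. For uniform binary splitting, Tran and Van \cite{TV} reduced the problem to a Hamilton--Jacobi equation and proved existence below half the predicted value. Van \cite{Van} recently closed the remaining gap. For other balanced kernels, Lauren\c{c}ot proved that small masses admit mass-conserving solutions \cite{L1} and self-similar solutions \cite{L2}. The first of these results requires $\alpha\ge1/2$. To our knowledge, the literature contains no sharp threshold for any of these other kernels, nor a prediction of its value.

In this paper we prove the conjecture, in sharp form, for $\beta=1$ and every $0<\alpha<1$, with the fragment distributions of Condition \ref{con:rates}. Theorem \ref{thm:main} shows that there is a critical mass, that it does not depend on the shape of the initial condition, and that solutions are global at the critical mass itself. It identifies this mass with that of a stationary solution, and gives the long-time behavior below it. Corollary \ref{cor:discrete} shows that the discrete equation has the same critical mass. We obtain explicit bounds on its value but no closed formula. Kernels with $\beta<1$ are not treated.

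A similar balance between growth and fragmentation appears in the work of Anderson, Howells and Rojas La Luz \cite{AHR} on reaction networks in fragmenting compartments. In their Proposition 3.12 they follow one tagged compartment, whose content is increased by a reaction and thinned by fragmentation. The two effects have the same order, so explosion is decided by a constant, which they locate with one Lyapunov estimate for each side. The cluster containing a tagged unit of mass in \eqref{eq:CF} faces the same competition. However, its growth is driven by its own law, and we know of no explicit Lyapunov function that detects the threshold. We therefore test its generator against a whole family of bounded functions, and locate the threshold by comparison with multiples of a stationary solution.

Several ingredients are borrowed. The family of test functions gives the Bernstein transform, brought to this subject in \cite{MP} and used in \cite{DLP,TV,Van}. Comparison with rescaled stationary solutions is familiar from the radial Keller--Segel system \cite{BKLN}, and fixed point constructions of stationary solutions appear in \cite{EMRR}. The main new point is that a comparison principle holds for $\alpha<1$, although the transformed equation is nonlocal. We prove it up to a certain mass, and the critical mass turns out to lie strictly below that mass.

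Section \ref{sec:model} sets up the model and states the main theorem. Section \ref{sec:comparison} proves the comparison principle, and Section \ref{sec:stationary} constructs the stationary solution. Section \ref{sec:threshold} establishes the threshold, and Section \ref{sec:longtime} treats the long-time behavior. Appendix \ref{sec:appendix} contains the approximation argument used to construct solutions.

\section{Mathematical Model}\label{sec:model}

\subsection{Coagulation With Balanced Fragmentation}

The following is assumed throughout.

\begin{condition}\label{con:rates}
For some $0<\alpha<1$ and $\alpha-1\le\nu\le0$,
\[
K(x,y)=x^\alpha y+xy^\alpha,\qquad a(x)=x^\alpha,\qquad B(z)=(\nu+2)z^\nu\quad(0<z<1).
\]
\end{condition}

The choice $\nu=0$, which is allowed for every $\alpha$, is uniform binary splitting. Positive constants in front of $K$ and $a$ can be removed by rescaling mass and time. Let $Z$ be a random variable with density $zB(z)$ on $(0,1)$, and put
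\[
N:=\int_0^1B(z)\,dz=\frac{\nu+2}{\nu+1},\qquad \Lambda:=\EE Z^{-\alpha}-1=\frac{\alpha}{\nu+2-\alpha}.
\]
Thus $N$ is the mean number of fragments.

We work with the mass distribution $\mu_t(dx)=xc(t,x)\,dx$, and allow it to be any nonzero finite measure on $(0,\infty)$. We write $|\mu|$ for the total mass and $\ip f\mu$ for $\int f\,d\mu$. Following the convention for $c$, we call $\ip x\mu$ the \emph{second moment}. Narrow convergence means convergence against bounded continuous functions on $(0,\infty)$.

The cluster containing a tagged unit of mass jumps from $x$ to $x+y$ at rate $K(x,y)y^{-1}\mu_t(dy)$, and from $x$ to $Zx$ at rate $x^\alpha$. Accordingly, define
\[
\cC f(x,y):=(x^\alpha+xy^{\alpha-1})\big(f(x+y)-f(x)\big),\qquad
\cF f(x):=x^\alpha\,\EE\big[f(Zx)-f(x)\big].
\]
Let $\cT$ be the space of $f\in C^1([0,\infty))$ for which
\[
\|f\|:=\sup_x\,(1+x)^\alpha\big(|f(x)|+(1+x)|f'(x)|\big)<\infty.
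\]
For $f\in\cT$, both $|\cC f|$ and $|\cF f|$ are bounded by a constant times $\|f\|$. For $\cC f$, use the bound on $f$ when $y\ge x$ and the bound on $f'$ when $y<x$. For $\cF f$, use $\EE Z^{-\alpha}<\infty$. Both functions extend continuously, by zero, to $x=0$ and $y=0$.

A \emph{mass-conserving solution} is a narrowly continuous family $(\mu_t)$ of constant total mass such that
\begin{equation}\label{eq:weak}
\frac d{dt}\ip f{\mu_t}=\ip{\cC f}{\mu_t\otimes\mu_t}+\ip{\cF f}{\mu_t}
\end{equation}
for all compactly supported $f\in C^1([0,\infty))$. This is the usual weak form of \eqref{eq:CF} with test function $xf(x)$. By a cutoff and dominated convergence, \eqref{eq:weak} then holds for all $f\in\cT$. A solution is \emph{global} if it is defined for all $t\ge0$.

Let $D_L\mu$ be the image of $\mu$ under $x\mapsto Lx$. If $(\mu_t)$ is a mass-conserving solution, then so is $(D_L\mu_{L^\alpha t})$, with the same mass. Our main result is the following.

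\begin{theorem}\label{thm:main}
There is a number $m_c=m_c(\alpha,\nu)$, with $\Lambda<m_c<N-1$, such that the following hold for every $m\in(0,\infty)$.
\begin{itemize}
\item[(a)] If $m\le m_c$, then every $\mu_0$ of mass $m$ is the initial value of a global mass-conserving solution whose second moment is finite for $t>0$. If $\mu_0$ has finite second moment, this is the only mass-conserving solution starting from $\mu_0$.
\item[(b)] If $m>m_c$, then there is no global mass-conserving solution of mass $m$.
\item[(c)] A stationary solution with mass $m$ and finite second moment exists if and only if $m=m_c$.
\item[(d)] If $m<m_c$, there is a measure $\Phi_m$ of mass $m$ such that $(D_{t^{-1/\alpha}}\Phi_m)_{t>0}$ is a mass-conserving solution. Every global mass-conserving solution of mass $m$ whose second moment is finite at some time satisfies
\[
D_{t^{1/\alpha}}\mu_t\to\Phi_m\quad\text{narrowly as }t\to\infty.
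\]
\end{itemize}
\end{theorem}

\begin{remark}
As $\alpha\uparrow1$ with $\nu=0$, we have $\Lambda\to1=N-1$, so $m_c\to1$. In the present normalization this is the threshold of \cite{VZ,Van} for the multiplicative kernel. Example \ref{ex:half} gives narrower bounds when $\alpha=1/2$.\hfill$\triangle$
\end{remark}

\subsection{The Bernstein Transform}

Let $\psi(y):=y-1+e^{-y}$. For a finite measure $\mu$ on $(0,\infty)$ and $p\ge0$, define
\[
v_\mu(p):=\int\frac{\psi(px)}x\,\mu(dx),\qquad
u_\mu(p):=\int(1-e^{-px})\,\mu(dx),\qquad
s_\mu(p):=\int x^{\alpha-1}(1-e^{-px})\,\mu(dx).
\]
We will use the following elementary facts without comment.
\begin{itemize}
\item The function $v_\mu$ determines $\mu$, and $v_\mu'=u_\mu\le|\mu|$.
\item The ratio $v_\mu(p)/p$ increases from $0$ to $|\mu|$. The ratio $2v_\mu(p)/p^2$ is decreasing, with limit $\ip x\mu$ as $p\to0$.
\item The functions $u_\mu$ and $s_\mu$ are increasing and concave, with $u_\mu(p)\le p\ip x\mu$ and $s_\mu(p)\le p\ip{x^\alpha}\mu$.
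\item The three transforms of $D_L\mu$ are $v_\mu(Lp)/L$, $u_\mu(Lp)$ and $L^{\alpha-1}s_\mu(Lp)$.
\end{itemize}

The function $f_p(x)=(1-e^{-px})/x$ belongs to $\cT$, and $v_\mu(p)=p|\mu|-\ip{f_p}\mu$. Insert $f_p$ in \eqref{eq:weak} and symmetrize the first term. This shows that a mass-conserving solution satisfies $\partial_tv_{\mu_t}=\cN\mu_t$, where
\begin{equation}\label{eq:N}
\cN\mu(p):=u_\mu(p)s_\mu(p)+\Big[s_\mu(p)-\int_0^1B(z)s_\mu(zp)\,dz\Big].
\end{equation}
The first term comes from coagulation, through the identity
\begin{equation}\label{eq:coag}
u_\mu(p)s_\mu(p)=\frac12\iint\frac{K(x,y)}{xy}(1-e^{-px})(1-e^{-py})\,\mu(dx)\mu(dy).
\end{equation}
The bracket comes from fragmentation. It is nonpositive, because $s_\mu(zp)\ge zs_\mu(p)$ and $\int zB(z)\,dz=1$.

We call a family $(\mu_t)$ \emph{admissible} if it is narrowly continuous and each $v_{\mu_t}(p)$ is differentiable in $t$. Its \emph{defect} is
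\[
\cE\mu_t(p):=\partial_tv_{\mu_t}(p)-\cN\mu_t(p).
\]
Mass-conserving solutions are admissible and have zero defect.

\section{A Comparison Principle}\label{sec:comparison}

The next theorem says that the evolution preserves the order of the transforms, provided the mass of the lower family is at most $N-1$.

\begin{theorem}\label{thm:comparison}
Let $(\mu_t)$ and $(\eta_t)$ be admissible on $[0,T]$. Suppose that $|\mu_t|\le\min\{|\eta_t|,N-1\}$ for all $t$, that
\[
M:=\sup_{t\le T}\,\min\{\ip{x^\alpha}{\mu_t},\ip{x^\alpha}{\eta_t}\}<\infty,
\]
and that $\cE\mu_t(p)\le\cE\eta_t(p)$ whenever $v_{\mu_t}(p)>v_{\eta_t}(p)$. Let $\varepsilon\ge0$. If $v_{\mu_0}(p)\le v_{\eta_0}(p)+\varepsilon p$ for all $p$, then
\[
v_{\mu_t}(p)\le v_{\eta_t}(p)+\varepsilon e^{Mt}p\qquad\text{for all }p\ge0,\ t\le T.
\]
\end{theorem}

To prove this we express $s_\mu$ in terms of $v_\mu$. For a Lipschitz function $\Delta$ on $[0,\infty)$ with $\Delta(0)=0$, let
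\[
\cA\Delta(r):=\int_0^\infty\big(\Delta(r+q)-\Delta(r)-\Delta(q)\big)\frac{dq}{q^{1+\alpha}}.
\]
The integral converges because the difference is $O(\min\{r,q\})$, and $\cA$ annihilates linear functions. Since
\[
\psi(y+y')-\psi(y)-\psi(y')=(1-e^{-y})(1-e^{-y'}),\qquad
\int_0^\infty(1-e^{-qx})\frac{dq}{q^{1+\alpha}}=\frac{\Gamma(1-\alpha)}\alpha x^\alpha,
\]
we have
\begin{equation}\label{eq:sA}
s_\mu=\frac{\alpha}{\Gamma(1-\alpha)}\,\cA v_\mu.
\end{equation}

\begin{lemma}\label{lem:positive}
Let $\Delta\ge0$ be Lipschitz with $\Delta(0)=\Delta(p)=0$ for some $p>0$, and let $0\le u\le N-1$. Then
\begin{equation}\label{eq:positive}
(1+u)\cA\Delta(p)-\int_0^1B(z)\cA\Delta(zp)\,dz\ge0.
\end{equation}
\end{lemma}

\begin{proof}
By scaling we may take $p=1$. Both $\Delta\mathbf 1_{[0,1]}$ and $\Delta\mathbf 1_{[1,\infty)}$ satisfy the hypotheses, so by linearity we may treat them separately.

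Suppose first that $\Delta$ vanishes on $[0,1]$. Cut the integral defining $\cA$ at $q=Q$ and shift the variable in its first term. The resulting boundary term is $O(Q^{-\alpha})$, so for $0\le r\le1$,
\[
\cA\Delta(r)=\int_1^\infty\Delta(q)\big((q-r)^{-1-\alpha}-q^{-1-\alpha}\big)\,dq.
\]
This is a nonnegative convex function of $r$ that vanishes at $0$. Hence $\cA\Delta(z)\le z\cA\Delta(1)$, and the left side of \eqref{eq:positive} is at least $u\cA\Delta(1)\ge0$.

Suppose next that $\Delta$ vanishes on $[1,\infty)$. Then $\cA\Delta(r)=J(r)-J(0)$, where
\[
J(r):=\int_0^\infty\big(\Delta(r+q)-\Delta(r)\big)\frac{dq}{q^{1+\alpha}}.
\]
Note that $J(0)\ge0$ and $J(1)=0$. The left side of \eqref{eq:positive} therefore equals
\begin{equation}\label{eq:near}
(N-1-u)J(0)-(\nu+2)\int_0^1z^\nu J(z)\,dz,
\end{equation}
and it suffices to show that the last integral is nonpositive. For each $q$,
\[
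\int_0^1z^\nu\big(\Delta(z+q)-\Delta(z)\big)\,dz=\int_0^1\Delta(r)\big((r-q)^\nu\mathbf 1_{\{q<r\}}-r^\nu\big)\,dr.
\]
Integrating in $q$ gives
\[
\int_0^1z^\nu J(z)\,dz=\Big(\int_0^1\Delta(r)r^{\nu-\alpha}\,dr\Big)\Big(\int_0^1\frac{(1-q)^\nu-1}{q^{1+\alpha}}\,dq-\frac1\alpha\Big).
\]
Fubini's theorem applies because $\Delta$ is Lipschitz, $\Delta(0)=0$ and $\nu-\alpha\ge-1$. The second factor is decreasing in $\nu$. It vanishes at $\nu=\alpha-1$, since the integrand then has the primitive $(1-(1-q)^\alpha)/(\alpha q^\alpha)$. So it is nonpositive under Condition \ref{con:rates}.
\end{proof}

\begin{remark}
Coagulation contributes one term of the wrong sign, namely $-uJ(0)$ in \eqref{eq:near}. Fragmentation absorbs it when $u\le N-1$. This is the reason for the restriction on the mass in Theorem \ref{thm:comparison}.\hfill$\triangle$
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:comparison}]
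Fix $\varepsilon'>\varepsilon$ and $M'>M$, let $\delta(t)=\varepsilon'e^{M't}$, and put
\[
\Delta(p,t):=v_{\eta_t}(p)+\delta(t)p-v_{\mu_t}(p).
\]
It suffices to show that $\Delta>0$ for $p>0$. This holds at $t=0$. The ratio $\Delta(p,t)/p$ tends to $\delta(t)$ as $p\to0$, and to $\delta(t)+|\eta_t|-|\mu_t|\ge\delta(t)$ as $p\to\infty$. Both limits are uniform in $t\le T$ by Dini's theorem.

So if the claim fails, there is a first time $t>0$ at which $\Delta(p,t)=0$ for some $p\in(0,\infty)$. At that time $\Delta(\cdot,t)\ge0$. At that point,
\[
\partial_t\Delta\le0,\qquad u_{\mu_t}=u_{\eta_t}+\delta,\qquad v_{\mu_t}>v_{\eta_t}.
\]
Dropping the index $t$, the middle identity gives
\[
u_\eta s_\eta-u_\mu s_\mu=u_\eta(s_\eta-s_\mu)-\delta s_\mu=u_\mu(s_\eta-s_\mu)-\delta s_\eta.
\]
By \eqref{eq:sA}, the function $s_\eta-s_\mu$ is a positive multiple of $\cA\Delta(\cdot,t)$. Both $u_\eta(p)$ and $u_\mu(p)$ lie in $[0,N-1]$. Applying Lemma \ref{lem:positive} with each of them yields
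\[
\cN\eta(p)-\cN\mu(p)\ge-\delta\min\{s_\mu(p),s_\eta(p)\}\ge-M\delta p.
\]
By the hypothesis on the defects, $\partial_t\Delta\ge(M'-M)\delta p>0$, a contradiction.
\end{proof}

\section{The Stationary Solution}\label{sec:stationary}

We do not know in advance at which mass to look for a stationary solution. We therefore let the strength of coagulation depend on the state, in a way that keeps the typical size away from both $0$ and $\infty$.

\begin{prop}\label{prop:stationary}
There is a nonzero stationary solution $\pi$ with finite mass and finite second moment.
\end{prop}

\begin{proof}
\textbf{Step 1 (A fixed point).} Let $0<\varepsilon<1/4$, $I=[\varepsilon,1/\varepsilon]$, and $\kappa^*=16\Lambda/(1-2^{-\alpha})$. For a probability measure $\mu$ on $I$, put $\kappa(\mu)=\kappa^*(1-\ip x\mu)_+$. For $f\in C(I)$, put
\[
\cG_\mu f(x):=\kappa(\mu)\int(x^\alpha+xy^{\alpha-1})\big(f((x+y)\wedge\varepsilon^{-1})-f(x)\big)\mu(dy)+x^\alpha\EE\big[f((Zx)\vee\varepsilon)-f(x)\big].
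\]
This is the generator of a jump process on $I$, whose total rate is at most some $R$ independent of $\mu$. Hence $\ip f{\mu'}=\ip{f+R^{-1}\cG_\mu f}\mu$ defines a weakly continuous map $\mu\mapsto\mu'$ of the probability measures on $I$ into themselves. The Schauder--Tychonoff theorem gives a fixed point $\mu_\varepsilon$. It satisfies
\begin{equation}\label{eq:fixed}
\ip{\cG_{\mu_\varepsilon}f}{\mu_\varepsilon}=0\qquad\text{for all }f\in C(I).
\end{equation}

\medskip\noindent\textbf{Step 2 (Uniform bounds).} Write $M_k=\ip{x^k}{\mu_\varepsilon}$ and $\kappa_\varepsilon=\kappa(\mu_\varepsilon)$. If $M_1\ge1$, then $\kappa_\varepsilon=0$, and \eqref{eq:fixed} with $f(x)=x$ forces $\mu_\varepsilon$ to be the point mass at $\varepsilon$. This is absurd. So $M_1<1$, and hence $M_\alpha<1$.

Taking $f(x)=x^2$ gives
\[
(1-\EE Z^2)M_{2+\alpha}\le\varepsilon^2M_\alpha+3\kappa_\varepsilon(M_1M_{1+\alpha}+M_\alpha M_2)\le1+3\kappa^*(M_{1+\alpha}+M_2).
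\]
By Jensen's inequality, $M_{2+\alpha}$ is bounded uniformly in $\varepsilon$.

Finally take $f(x)=x^{-\alpha}$. The fragmentation term in \eqref{eq:fixed} is at most $\Lambda$. The coagulation integrand is nonpositive, and it is at most $-(1-2^{-\alpha})$ on the set $\{x\le y\le1/(2\varepsilon)\}$. By symmetry and Markov's inequality, this set has product measure at least $\frac12(1-2\varepsilon)^2\ge\frac18$. Therefore $\kappa_\varepsilon\le\kappa^*/2$, which means that $M_1\ge1/2$.

\medskip\noindent\textbf{Step 3 (The limit).} Along a sequence $\varepsilon\to0$, we have $\kappa_\varepsilon\to\kappa$ and $\mu_\varepsilon\to\mu$ weakly on $[0,\infty)$. By Step 2, $1/2\le\ip x\mu\le1$. Let $f\in C^1([0,\infty))$ have compact support. For small $\varepsilon$, the cutoff at $1/\varepsilon$ has no effect on \eqref{eq:fixed}, and the cutoff at $\varepsilon$ changes it by $O(\varepsilon)$. Hence
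\[
\kappa\ip{\cC f}{\mu\otimes\mu}+\ip{\cF f}\mu=0.
\]
Since $\cC f$ and $\cF f$ vanish when $x=0$ or $y=0$, this also holds for the restriction $\mu^\circ\ne0$ of $\mu$ to $(0,\infty)$. It extends to $f\in\cT$ as before. A strictly decreasing $f\in\cT$ has $\cF f>0$ on $(0,\infty)$, so $\kappa>0$. Thus $\pi:=\kappa\mu^\circ$ is the required solution.
\end{proof}

From now on we fix such a $\pi$ and \emph{define} $m_c:=|\pi|$. Theorem \ref{thm:main} will show that this number does not depend on the choice. Write
\[
V=v_\pi,\qquad U=u_\pi,\qquad S=s_\pi,\qquad H(\xi)=\xi U(\xi)-V(\xi).
\]

\begin{prop}\label{prop:estimates}
Let $k(x,y):=(x^{\alpha-1}+y^{\alpha-1})\big(x^{1-\alpha}+y^{1-\alpha}-(x+y)^{1-\alpha}\big)$. Then
\begin{equation}\label{eq:moment}
\ip k{\pi\otimes\pi}=2\Lambda m_c,\qquad\text{and}\qquad\Lambda<m_c<N-1.
\end{equation}
Moreover, there are constants $\sigma,C_0>0$ such that
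\begin{align}
0\le H(\xi)&\le C_0\max\{1,\xi\}^\alpha\,U(\xi)S(\xi)&&\text{for }\xi>0,\label{eq:H1}\\
H(\xi)&\le C_0\,\xi^{-\sigma}V(\xi)&&\text{for }\xi\ge1.\label{eq:H2}
\end{align}
\end{prop}

\begin{proof}
Use $f(x)=(r+x)^{-\alpha}$ in \eqref{eq:weak}. As $r\downarrow0$, both $\cF f$ and $-\cC f$ increase, the former to $\Lambda$. Monotone convergence and symmetrization give the identity in \eqref{eq:moment}. The second factor of $k$ is less than $\min\{x,y\}^{1-\alpha}$, so $k<2$. Hence $m_c>\Lambda$.

Next, let
\[
W(p):=\int_0^1B(z)S(zp)\,dz=(\nu+2)p^{-\nu-1}\int_0^pr^\nu S(r)\,dr.
\]
Stationarity says that $W=(1+U)S$. Therefore
\[
\frac{pW'(p)}{W(p)}=\frac{\nu+2}{1+U(p)}-(\nu+1)\longrightarrow\frac{\nu+2}{1+m_c}-(\nu+1)\qquad\text{as }p\to\infty.
\]
The inequality $m_c>\Lambda$ says exactly that this limit is less than $1-\alpha$. So there are $\sigma,C>0$ with
\begin{equation}\label{eq:Sgrowth}
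S(p)\le W(p)\le Cp^{1-\alpha-\sigma}\qquad\text{for }p\ge1.
\end{equation}

To bound $m_c$ from above, put $Y=N-1-U$. For $0<z<1$ and $y>0$,
\[
e^{-zy}-e^{-y}\ge\tfrac12(1-z)^2(y+y^2)e^{-y}\ge\tfrac12(1-z)^2y^{2-\alpha}e^{-y}.
\]
It follows that, for some $c_0>0$,
\[
Y(p)S(p)=NS(p)-W(p)=\int_0^1B(z)\int x^{\alpha-1}(e^{-zpx}-e^{-px})\,\pi(dx)\,dz\ge c_0\,p^{2-\alpha}U'(p).
\]
Thus $Y>0$. By \eqref{eq:Sgrowth}, we also have $-Y'/Y\le(C/c_0)p^{-1-\sigma}$ for $p\ge1$. This is integrable, so $Y$ has a positive limit at infinity. That limit is $N-1-m_c$.

Lastly, $H(\xi)=\int\big(1-(1+\xi x)e^{-\xi x}\big)x^{-1}\pi(dx)$. The quantity $1-(1+y)e^{-y}$ is nonnegative and at most $y^2/2$. It is also at most $\min\{1,y\}(1-e^{-y})\le y^\alpha(1-e^{-y})$. Hence
\[
H(\xi)\le\tfrac12\xi^2\ip x\pi\qquad\text{and}\qquad H(\xi)\le\xi^\alpha S(\xi).
\]
For $\xi\le1$, the first bound and $U(\xi)S(\xi)\ge U(1)S(1)\xi^2$ give \eqref{eq:H1}. For $\xi\ge1$, the second bound and $U(\xi)\ge U(1)$ give \eqref{eq:H1}. The second bound, \eqref{eq:Sgrowth} and $V(\xi)\ge V(1)\xi$ give \eqref{eq:H2}.
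\end{proof}

\begin{example}\label{ex:half}
The identity in \eqref{eq:moment} gives $2\Lambda/\sup k\le m_c\le2\Lambda/\inf k$. For $\alpha=1/2$ and $\nu=0$ we have $\Lambda=1/3$ and
\[
k(x,y)=\frac{2(\sqrt x+\sqrt y)}{\sqrt x+\sqrt y+\sqrt{x+y}}\in(1,4-2\sqrt2\,].
\]
So $0.569<(2+\sqrt2)/6\le m_c<2/3$. For these rates, \cite[Theorem 1.2]{L1} gives mass conservation for $m<1/(4\log2)\approx0.361$.\hfill$\triangle$
\end{example}

\section{Mass Conservation and Gelation}\label{sec:threshold}

Both sides of the threshold come from comparison with a family $\theta(t)D_{L(t)}\pi$. Its transform is $\theta V(\xi)/L$, where $\xi=Lp$. Since $\cN\pi=0$, formula \eqref{eq:N} gives its defect as
\begin{equation}\label{eq:defect}
\cE(\theta D_L\pi)(p)=\frac\theta L\Big[\frac{L'}LH(\xi)+\frac{\theta'}\theta V(\xi)-(\theta-1)L^\alpha U(\xi)S(\xi)\Big].
\end{equation}
When $\theta<1$, the last term leaves room for an upper barrier to shrink. When $\theta>1$, it leaves room for a lower barrier to grow.

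\subsection{Mass at Most $m_c$}

\begin{prop}\label{prop:upper}
Let $(\mu_t)$ be admissible on $[0,T]$, with constant mass $m\le m_c$ and $\ip x{\mu_0}<\infty$. Let $m'<m_c$ and $b\ge0$, and assume one of the following:
\begin{itemize}
\item[(i)] $m\le m'$ and $\cE\mu_t\le0$;
\item[(ii)] $v_{\mu_t}(1)\le m'$ and $\cE\mu_t(p)\le bp^2$ for all $t$ and $p$.
\end{itemize}
Then $\ip x{\mu_t}$ is bounded on $[0,T]$, and $\ip x{\mu_t}\le Ct^{-1/\alpha}$ for $0<t\le T$. The constant $C$ depends only on $m'$ in case (i), and only on $m'$, $b$ and $T$ in case (ii).
\end{prop}

\begin{remark}
Case (ii) asks only that some mass remain at bounded sizes. This is what allows us to reach $m=m_c$. In neither case does $C$ depend on the initial second moment, which is why finite mass suffices in Theorem \ref{thm:main}(a).\hfill$\triangle$
\end{remark}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
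Choose $\theta\in(0,1)$ and $\xi_*\ge1$ with $\theta V(\xi_*)>m'\xi_*$. Let $\delta_1$ be the unit point mass at $1$, and define
\[
\eta_t:=\theta D_{L(t)}\pi+A\delta_1,\qquad L(t):=(L_0^{-\alpha}+\alpha\omega t)^{-1/\alpha}.
\]
Here $A=0$ in case (i) and $A=em_c$ in case (ii), while $\omega>0$ and $L_0$ are chosen below. Note that $L'/L=-\omega L^\alpha$ and $|\eta_t|\ge m$.

\medskip\noindent\textbf{Step 1 (Where the order can fail).} We claim that $v_{\mu_t}(p)>v_{\eta_t}(p)$ implies $\xi=L(t)p<\xi_*$. In case (i), we have $v_{\mu_t}(p)\le m'p$ for all $p$. In case (ii), for $p\ge1$ we have $v_{\eta_t}(p)\ge A\psi(p)\ge m_cp\ge v_{\mu_t}(p)$. So $p<1$, and again $v_{\mu_t}(p)\le m'p$. In both cases $\theta V(\xi)/\xi<m'$, which proves the claim.

For $\xi<\xi_*$ we have
\[
v_{\eta_0}(p)\ge\theta V(\xi_*)\xi_*^{-2}L_0\,p^2\qquad\text{and}\qquad v_{\mu_0}(p)\le\tfrac12\ip x{\mu_0}\,p^2.
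\]
Hence $v_{\mu_0}\le v_{\eta_0}$ everywhere once $L_0$ is large enough.

\medskip\noindent\textbf{Step 2 (The defect).} Take $\omega\le(1-\theta)/(2C_0\xi_*^\alpha)$. By \eqref{eq:defect}, \eqref{eq:H1} and the concavity of $U$ and $S$, there is $c_1=c_1(m')>0$ such that, for $\xi\le\xi_*$,
\[
\cE(\theta D_L\pi)(p)\ge\tfrac12\theta(1-\theta)L^{\alpha-1}U(\xi)S(\xi)\ge c_1L^{\alpha-1}\xi^2.
\]
In case (i), this already gives $\cE\eta_t\ge0\ge\cE\mu_t$ for $\xi\le\xi_*$.

In case (ii) we must account for the point mass. Its $u$- and $s$-transforms are at most $Ap$, and its contribution to the bracket in \eqref{eq:N} is nonpositive. Therefore, when $L\ge1$,
\[
\cE\eta_t(p)-bp^2\ge c_1L^{\alpha-1}\xi^2-Ap\big(U(\xi)+L^{\alpha-1}S(\xi)+Ap\big)-bp^2\ge(c_1L^\alpha-C_1)\frac{\xi^2}L,
\]
where $C_1$ depends only on $b$. Choose $L_1\ge1$ with $c_1L_1^\alpha\ge C_1$. Then decrease $\omega$ and increase $L_0$ so that both $\alpha\omega T$ and $L_0^{-\alpha}$ are at most $L_1^{-\alpha}/2$. Now $L\ge L_1$ on $[0,T]$, so $\cE\eta_t\ge\cE\mu_t$ for $\xi\le\xi_*$.

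\medskip\noindent\textbf{Step 3 (Conclusion).} We have $m\le m_c<N-1$, and $\eta_t$ has bounded moments. So Theorem \ref{thm:comparison} gives $v_{\mu_t}\le v_{\eta_t}$. Dividing by $p^2/2$ and letting $p\to0$, we obtain
\[
\ip x{\mu_t}\le\theta L(t)\ip x\pi+A.
\]
Since $L(t)\le\min\{L_0,(\alpha\omega t)^{-1/\alpha}\}$ and $\omega$ does not depend on $L_0$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Consider any admissible family with constant mass $m\le m_c$ and nonpositive defect. We check that it satisfies (ii). Let
\[
g(t):=m-v_{\mu_t}(1)=\int\frac{1-e^{-x}}x\,\mu_t(dx)>0.
\]
By \eqref{eq:N},
\[
g'(t)\ge\int x^{\alpha-1}\Big[\int_0^1B(z)(1-e^{-zx})\,dz-(1+m_c)(1-e^{-x})\Big]\mu_t(dx).
\]
The bracket tends to $N-1-m_c>0$ as $x\to\infty$, so it is nonnegative for $x$ beyond some $R$. By concavity it is always at least $-m_c(1-e^{-x})$. Hence $g'\ge-m_cR^\alpha g$. So (ii) holds with
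\[
b=0,\qquad m'=m_c-g(0)e^{-m_cR^\alpha T}.
\]

Apply this to the truncated solutions $\mu^n$ of Proposition \ref{prop:truncation}. Their values of $g(0)$ are bounded away from zero for large $n$. So Proposition \ref{prop:upper} gives $\ip x{\mu_t^n}\le Ct^{-1/\alpha}$ on $(0,T]$, uniformly in large $n$, for every $T$. Proposition \ref{prop:truncation} now yields the global solution.

If $\ip x{\mu_0}<\infty$, the same argument shows that every mass-conserving solution starting from $\mu_0$ has locally bounded second moment. Theorem \ref{thm:comparison}, applied in both directions, shows that any two such solutions have the same transform.
\end{proof}

\subsection{Mass Above $m_c$}

For gelation we use a lower barrier whose scale becomes infinite in finite time. It has to give up some mass as it grows, and \eqref{eq:H2} lets us keep the total loss small.

\begin{prop}\label{prop:lower}
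There is no admissible family $(\mu_t)_{t\ge0}$ with constant mass $m>m_c$ and $\cE\mu_t\ge0$.
\end{prop}

\begin{proof}
Suppose there is one. Since $m_c<N-1$, we can fix $\theta_0>1$ with $\theta_0m_c<\min\{m,N-1\}$.

We first claim that $\theta_0V(L_0p)/L_0\le v_{\mu_0}(p)$ for all $p$, if $L_0$ is small enough. Choose $p_1$ with $v_{\mu_0}(p_1)\ge\theta_0m_cp_1$. For $p\ge p_1$, the claim holds because $V(\xi)\le m_c\xi$. For $p\le p_1$, it follows from
\[
v_{\mu_0}(p)\ge v_{\mu_0}(p_1)\frac{p^2}{p_1^2}\qquad\text{and}\qquad\frac{V(L_0p)}{L_0}\le\tfrac12L_0\ip x\pi\,p^2.
\]

Next choose $A\ge1$ so large that $\theta_1:=\theta_0\exp(-2C_0A^{-\sigma}/\sigma)>1$. Put $\xi_*=A(L/L_0)^{1/2}$, and define $L(t)$ and $\theta(t)$ by $L(0)=L_0$, $\theta(0)=\theta_0$ and
\[
\frac{L'}L=\frac{(\theta_1-1)L^\alpha}{C_0\,\xi_*^\alpha},\qquad\frac{\theta'}\theta=-C_0\,\xi_*^{-\sigma}\,\frac{L'}L.
\]
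The first equation says that $L'$ is a positive constant times $L^{1+\alpha/2}$. So $L$ increases to infinity at a finite time $T_*$. The second gives
\[
0\le\log\frac{\theta_0}{\theta(t)}\le C_0A^{-\sigma}\int_1^\infty r^{-1-\sigma/2}\,dr=\frac{2C_0A^{-\sigma}}\sigma,
\]
so $\theta_1\le\theta(t)\le\theta_0$.

The defect \eqref{eq:defect} is nonpositive. Indeed, its only positive term is the first. For $\xi\le\xi_*$ this is cancelled by the third term, by \eqref{eq:H1}. For $\xi\ge\xi_*$ it is cancelled by the second term, by \eqref{eq:H2}.

Apply Theorem \ref{thm:comparison} on each $[0,T]$ with $T<T_*$, taking $\theta D_L\pi$ as the lower family. We obtain
\[
v_{\mu_t}(p)\ge\theta_1\frac{V(L(t)p)}{L(t)}\qquad\text{for }t<T_*.
\]
Letting $t\uparrow T_*$ gives $v_{\mu_{T_*}}(p)\ge\theta_1m_cp$ for all $p$. This is impossible, because $v_{\mu_{T_*}}(p)/p\to0$ as $p\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b) and (c)]
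Part (b) is a special case of Proposition \ref{prop:lower}, and it excludes stationary solutions with $m>m_c$. A stationary solution with $m<m_c$ and finite second moment would contradict the decay in Proposition \ref{prop:upper}(i). At $m=m_c$ we have $\pi$.
\end{proof}

\subsection{The Discrete Equation}

Propositions \ref{prop:upper} and \ref{prop:lower} require only inequalities for the defect. As an application, consider clusters of integer size with uniform binary splitting:
\begin{equation}\label{eq:discrete}
\dot c_j=\frac12\sum_{i=1}^{j-1}\big(K(i,j-i)c_ic_{j-i}-F(i,j-i)c_j\big)-\sum_{i=1}^\infty\big(K(i,j)c_ic_j-F(i,j)c_{i+j}\big),
\end{equation}
where $K(i,j)=i^\alpha j+ij^\alpha$ and $F(i,j)=2(i+j)^{\alpha-1}$.

\begin{cor}\label{cor:discrete}
Let $c_j(0)\ge0$ and $m=\sum_jjc_j(0)\in(0,\infty)$. Then \eqref{eq:discrete} has a global nonnegative solution with $\sum_jjc_j(t)\equiv m$ if and only if $m\le m_c(\alpha,0)$.
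\end{cor}

\begin{proof}
Let $\mu_t$ give mass $jc_j(t)$ to the point $j$. Then \eqref{eq:discrete} is \eqref{eq:weak} with $\cF f(j)$ replaced by $2j^{\alpha-2}\sum_{i<j}i\,(f(i)-f(j))$, which is again bounded by a constant times $\|f\|$. A solution with constant mass is therefore admissible. Taking $f=f_p$ and comparing with \eqref{eq:N} for $\nu=0$ gives
\[
\cE\mu_t(p)=\sum_j2j^{\alpha-1}c_j(t)\Big[\sum_{i=1}^{j-1}\psi(pi)+\frac12\psi(pj)-\int_0^j\psi(pr)\,dr\Big].
\]
The bracket is the error of the trapezoidal rule for a function whose second derivative lies in $[0,p^2]$. So it lies in $[0,jp^2/12]$, and
\[
0\le\cE\mu_t(p)\le mp^2/6.
\]
If $m>m_c$, this contradicts Proposition \ref{prop:lower}.

If $m\le m_c$, truncate the system to sizes at most $n$ by suppressing mergers with $i+j>n$. By \eqref{eq:coag}, the upper bound on the defect persists. Fix $j$ with $c_j(0)>0$. The loss rate of clusters of size $j$ is at most $(2m+1)j$. So for $n\ge j$ and $t\le T$,
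\[
v_{\mu_t^n}(1)\le m_c-(1-e^{-1})c_j(0)e^{-(2m+1)jT}.
\]
Thus Proposition \ref{prop:upper}(ii) applies uniformly in $n$. The passage to the limit in Proposition \ref{prop:truncation} uses the fragmentation term only through its boundedness and continuity, apart from excluding mass at $0$, which is automatic here. It gives the required solution.
\end{proof}

\section{Long-Time Behavior Below the Critical Mass}\label{sec:longtime}

Dilating a measure increases its transform. Together with the comparison principle, this makes the rescaled solution monotone in time.

\begin{proof}[Proof of Theorem \ref{thm:main}(d)]
Let $(\mu_t)$ be a global mass-conserving solution of mass $m<m_c$. Shifting time does not affect the limit in question, so we may assume $\ip x{\mu_0}<\infty$. For $L\ge1$, let $\mu_t^L:=D_L\mu_{L^\alpha t}$. These are solutions of mass $m$. By Proposition \ref{prop:upper}(i), each has locally bounded second moment, and $\ip x{\mu_t^L}\le Ct^{-1/\alpha}$ uniformly in $L$.

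\medskip\noindent\textbf{Step 1 (Convergence).} The initial transform $v_{\mu_0}(Lp)/L$ increases with $L$. By Theorem \ref{thm:comparison}, so does $v_{\mu_t^L}(p)$ for every $t$. In particular,
\[
(1-e^{-1})\,\mu_1^L\big((0,1/p]\big)\le m-\frac{v_{\mu_1^L}(p)}p\le m-\frac{v_{\mu_1}(p)}p,
\]
and the right side tends to $0$ as $p\to\infty$. Together with the moment bound, this shows that the measures $\mu_1^L$ are tight on $(0,\infty)$. Their transforms are monotone in $L$, so they converge narrowly to a measure $\Phi$ of mass $m$. With $t=L^\alpha$, this says that $D_{t^{1/\alpha}}\mu_t\to\Phi$.

For each $t>0$, we have $\mu_t^L=D_{t^{-1/\alpha}}\mu_1^{Lt^{1/\alpha}}\to D_{t^{-1/\alpha}}\Phi$. Dominated convergence in the integrated form of \eqref{eq:weak} shows that this limit is a solution for $t>0$.

\medskip\noindent\textbf{Step 2 (The limit depends only on $m$).} Let $(\eta_t)$ be a second solution of mass $m$ with $\ip x{\eta_0}<\infty$, and let $\Psi$ be its limit. Fix $\varepsilon,t>0$. For small $p$ we have $v_{\eta_0}(p)\le\varepsilon p$. For all other $p$ we have $v_{\mu_0}(Lp)/L\ge(m-\varepsilon)p$, once $L$ is large. Hence $v_{\eta_0}(p)\le v_{\mu_0^L}(p)+\varepsilon p$ for all $p$. Theorem \ref{thm:comparison} gives
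\[
v_{\eta_t}(p)\le v_{\mu_t^L}(p)+\varepsilon e^{Mt}p,\qquad M=\sup_{r\le t}\ip{x^\alpha}{\eta_r}.
\]
Here $M$ depends on neither $L$ nor $\varepsilon$. Let $L\to\infty$, then let $\varepsilon\to0$, and then dilate by $t^{1/\alpha}$. The result is that the transform of $D_{t^{1/\alpha}}\eta_t$ is at most $v_\Phi$. Letting $t\to\infty$ gives $v_\Psi\le v_\Phi$. By symmetry, $\Psi=\Phi=:\Phi_m$.
\end{proof}

The assumption $\nu\ge\alpha-1$ was used to fix the sign of the last integral in \eqref{eq:near}. Propositions \ref{prop:stationary} and \ref{prop:estimates} need only $\nu>-1$. This leaves a natural question.

\begin{openProblem}
When $-1<\nu<\alpha-1$, do all stationary solutions with finite second moment have the same mass, and is that mass the threshold for gelation?
\end{openProblem}

\appendix
\section{Construction of solutions by truncation}\label{sec:appendix}

The following argument is standard in outline (see \cite{BLL}). We include it in the form needed above.

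\begin{prop}\label{prop:truncation}
Let $\mu_0$ have mass $m<\infty$. For each large $n$, there is an admissible family $(\mu_t^n)_{t\ge0}$ of measures on $(0,n]$, with constant mass and $\cE\mu_t^n\le0$, such that $\mu_0^n$ is the restriction of $\mu_0$ to $(0,n]$.

If $\limsup_n\ip x{\mu_t^n}<\infty$ for every $t>0$, then there is a global mass-conserving solution starting from $\mu_0$ whose second moment is finite for $t>0$.
\end{prop}

\begin{proof}
Multiply $\cC f$ in \eqref{eq:weak} by the indicator of $G_n=\{x,y\ge1/n,\ x+y\le n\}$. All jump rates on $(0,n]$ are then bounded. The equation becomes a locally Lipschitz differential equation for signed measures on $(0,n]$, with the total variation norm. Its loss terms are bounded functions times $\mu_t^n$, so it preserves nonnegativity. It also preserves total mass, so its solution is global. The truncation restricts the nonnegative integral \eqref{eq:coag} to $G_n$, and therefore $\cE\mu_t^n\le0$.

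Regard $\mu_t^n$ as a measure on the compact space $[0,\infty]$. For $f\in\cT$, the functions $t\mapsto\ip f{\mu_t^n}$ are Lipschitz uniformly in $n$. The space $\cT$ and the constants span a dense subspace of $C([0,\infty])$. By the Arzel\`a--Ascoli theorem, a subsequence converges weakly, for every $t$, to a weakly continuous family $(\mu_t)$ of mass $m$ that starts from $\mu_0$.

The moment hypothesis shows that for $t>0$ the measure $\mu_t$ has no atom at $\infty$ and has finite second moment. For $h_r(x)=(r+x)^{-\alpha}$ we have $\cC h_r\le0$ and $\cF h_r\le\Lambda$. Hence
\[
\mu_t(\{0\})\le r^\alpha\ip{h_r}{\mu_t}\le r^\alpha\ip{h_r}{\mu_0}+\Lambda mt\,r^\alpha,
\]
and the right side tends to $0$ as $r\to0$. So $\mu_t$ is carried by $(0,\infty)$. It follows that both the convergence and the continuity in $t$ hold in the narrow sense.

In particular, the $\mu_t^n\otimes\mu_t^n$-measure of the complement of $G_n$ tends to $0$ for each $t$. Since $\cC f$ and $\cF f$ are bounded and continuous, dominated convergence gives the integrated form of \eqref{eq:weak}.
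\end{proof}

\end{document}
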